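\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\sd}{\mathbin{\Delta}}

\title{A Short Proof for Exact Matching in Graphs of\\ Bounded Independence Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{Exact Matching Problem} (EM) asks whether a graph with red and blue edges has a perfect matching with a prescribed number of red edges. El Maalouly and Steiner showed that EM has a deterministic algorithm running in time $n^{2^{O(\alpha)}}$ on graphs of independence number $\alpha$, and proved an analogous result for bipartite graphs of bipartite independence number $\beta$. Their proof, like a later one based on local search, needs a long analysis of alternating paths and cycles.

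We give a short proof of both results. It looks only at alternating paths with three edges, and its core consists of one double count and one use of the pigeonhole principle. The same argument yields the running times $n^{O(\alpha^2)}$ and $n^{O(\beta^2)}$.
\end{abstract}

\section{Introduction}

Perfect matchings can be found in polynomial time~\cite{edmonds}, but a single counting constraint makes the task much less well understood. In \emph{Exact Matching} (EM), posed by Papadimitriou and Yannakakis~\cite{py} in 1982, each edge of the input graph is red or blue, and one has to decide whether some perfect matching contains exactly $k$ red edges. Mulmuley, Vazirani and Vazirani~\cite{mvv} solved EM in randomized polynomial time, and it has been a standard test case for derandomization ever since. Two recent preprints announce deterministic algorithms. That of Du~\cite{du} takes polynomial time on bipartite graphs, and that of Goel~\cite{goel} takes time $2^{n^{o(1)}}$ on all graphs. To our knowledge, no deterministic polynomial time algorithm for general graphs is known.

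\paragraph{Previous results for EM on dense graphs.}
Karzanov~\cite{karzanov} settled the cases of complete and complete bipartite graphs. El Maalouly and Steiner~\cite{es} extended this to graphs of bounded independence number and to bipartite graphs of bounded bipartite independence number. They first compute a perfect matching with almost $k$ red edges and then study its symmetric difference with a nearest solution. This involves classifying subpaths of the alternating cycles, bounding the weights of the cycles, and bounding their number. Wang~\cite{wang} gives an exposition of these results in a common framework.

El Maalouly, Haslebacher and Wulf~\cite{ehw} reproved both results of~\cite{es} with a simple local search algorithm. They show that it runs correctly in time $n^{O(t^{12})}$ on graphs having a \emph{path-shortening property} with parameter $t$. This gives the exponents $2^{O(\alpha)}$ and $O(\beta^{12})$, and covers further classes that we do not treat. Their correctness proof, which they describe as quite technical, combines local modifiers, an Erd\H{o}s--Szekeres type argument and zero-sum subsequences. Building on the lemmas of~\cite{es}, El Maalouly, Steiner and Wulf~\cite{esw} obtained an FPT algorithm in the bipartite case, and reduced the general case to a parity problem.

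\paragraph{Our contribution.}
We give a short proof of the main theorem of~\cite{es}. Throughout, $\alpha$ and $\beta$ are positive integers.

\begin{theorem}[El Maalouly and Steiner]\label{th:alpha}
On graphs of independence number at most $\alpha$, EM can be solved deterministically in time $n^{2^{O(\alpha)}}$.
\end{theorem}

The only outside results used are Edmonds' matching algorithm and the classical bound on Ramsey numbers. The graph class enters through a single lemma of a few lines. Exchanging that lemma gives the bipartite theorem of~\cite{es}, with a quadratic exponent in place of $2^{O(\beta)}$.

\begin{theorem}\label{th:beta}
On bipartite graphs of bipartite independence number at most $\beta$, EM can be solved deterministically in time $n^{O(\beta^2)}$.
\end{theorem}

Exchanging it for an application of Kotzig's theorem strengthens Theorem~\ref{th:alpha}. We are not aware of an earlier bound whose exponent is polynomial in $\alpha$.

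\begin{theorem}\label{th:quad}
On graphs of independence number at most $\alpha$, EM can be solved deterministically in time $n^{O(\alpha^2)}$.
\end{theorem}

Several ingredients are borrowed. The algorithm is the local search of~\cite{ehw}, started from an arbitrary perfect matching, and its subroutine (Proposition~\ref{prop:guess}) goes back to~\cite{es}. Also from~\cite{es} are the Ramsey argument of Lemma~\ref{lem:ramsey} and the plan of contradicting the choice of a nearest matching by modifications whose effects cancel. The pigeonhole argument that finds such modifications is the standard one for zero-sum subsequences (cf.~\cite{lambert}).

What is new is the way the modifications are found. Both~\cite{es} and~\cite{ehw} work with chords of one alternating cycle or path. We instead take paths with three edges from anywhere in the symmetric difference and rematch their ends in any way available. A double count (Lemma~\ref{lem:count}) shows that these paths suffice, so we never have to look at the alternating cycles, at their weights, or at their number.

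\paragraph{Organization of the paper.}
Section~\ref{sec:prel} fixes notation, and Section~\ref{sec:alpha} contains the complete proof of Theorem~\ref{th:alpha}. Theorems~\ref{th:beta} and~\ref{th:quad} are derived in Sections~\ref{sec:beta} and~\ref{sec:quad}. Section~\ref{sec:conc} lists open problems.

\section{Preliminaries}\label{sec:prel}

Graphs are simple, $n$ is the number of vertices of the input graph $G$, and PM stands for perfect matching. For a set $F$ of edges, $r(F)$ and $b(F)$ are the numbers of red and blue edges in $F$. For a single edge we write $r(e)$ for $r(\{e\})$. Symmetric difference is denoted by $\sd$. Paths are called \emph{disjoint} if they share no vertex.

The \emph{independence number} is the maximum size of an independent set. For a bipartite graph with given sides $A$ and $B$, the \emph{bipartite independence number} is the maximum $s$ for which some independent set has $s$ vertices in each side. If $\alpha$ or $\beta$ is not supplied with the input, exhaustive search finds it within our time bounds.

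We use that a PM can be found, or shown not to exist, in polynomial time~\cite{edmonds}, and that every graph on $4^s$ vertices has a clique or an independent set of size $s+1$~\cite{erdos}.

\section{Bounded Independence Number Graphs}\label{sec:alpha}

The algorithm repeatedly moves from a PM to a nearby PM whose number of red edges is closer to $k$. We say that two PMs $M$ and $N$ are \emph{$L$-close} if $r(M\sd N)\le L$ or $b(M\sd N)\le L$. Such a move can be found by brute force.

\begin{proposition}[\cite{es,ehw}]\label{prop:guess}
Given a PM $M$ and an integer $L\ge1$, one can compute in time $n^{O(L)}$ a list of PMs that contains, for every PM $N$ that is $L$-close to $M$, a PM with $r(N)$ red edges.
\end{proposition}

\begin{proof}
Try both colors and all sets $X$ of at most $L$ edges of the chosen color. Let $Y$ be the symmetric difference of $X$ and the set of edges of $M$ of that color. If $Y$ is a matching, use Edmonds' algorithm to match the remaining vertices with edges of the other color, and list the resulting PM if this succeeds. For one of the trials, $Y$ is a color class of $N$. That trial succeeds, and its result has $r(N)$ red edges because every PM has $n/2$ edges.
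\end{proof}

To show that the search does not get stuck, we need only the following property of $G$.

\begin{definition}
A \emph{short path} is a path with exactly three edges. A nonempty family of disjoint short paths is \emph{closable} if the subgraph of $G$ induced by the ends of its paths has a PM. For $t\ge1$, the graph $G$ is \emph{$t$-flexible} if every family of $t$ disjoint short paths has a closable subfamily.
\end{definition}

\begin{lemma}\label{lem:main}
Let $G$ be $t$-flexible and suppose that it has a PM with exactly $k$ red edges. Then every PM $M$ with $r(M)<k$ is $54t^2$-close to a PM $N$ with $r(M)<r(N)\le k$.
\end{lemma}

\subsection{Proof Overview}

Among the PMs with $r(M)<r(N)\le k$, we take $N$ to share as many edges with $M$ as possible. Each edge of $M\setminus N$ is the middle edge of a short path whose outer edges are in $N$. On a closable family of such paths we can trade the outer edges for the middle ones and rematch the ends, which brings $N$ closer to $M$.

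The paths come in two kinds, heavy and light. However the ends are rematched, a trade on heavy paths cannot increase $r(N)$, and a trade on light paths cannot decrease it. Double counting shows that if $M\sd N$ has many edges of both colors, then both kinds are plentiful. Some trades then cancel, contradicting the choice of $N$.

\subsection{Detailed Proof}

\paragraph{Heavy and light paths.}
Let $M$ and $N$ be any two PMs, and put $d=r(N)-r(M)$. The ends of an edge $e\in M\setminus N$ are covered by two distinct edges $e',e''\in N\setminus M$. Together they form a short path $P$ with middle edge $e$ and outer edges $e',e''$. We give it the weight
\[
w(P)=r(e')+r(e'')-r(e)\in\{-1,0,1,2\},
\]
and call it \emph{heavy} if $w(P)\ge1$ and \emph{light} if $w(P)\le0$. Let $\mathcal P$ be the set of these paths, one for each $e\in M\setminus N$.

Every edge of $N\setminus M$ lies on exactly two paths of $\mathcal P$, one for each of its ends. Two paths that share a vertex also share the edge of $N$ at that vertex, so \emph{each path of $\mathcal P$ meets at most two others}.

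\begin{lemma}\label{lem:count}
If $\mathcal P$ has $p$ heavy and $q$ light paths, then
\[
r(M\sd N)\le 4p-3d\qquad\text{and}\qquad b(M\sd N)\le 4q+3d.
\]
\end{lemma}

\begin{proof}
Let $x=r(N\setminus M)$ and $y=r(M\setminus N)$, so that $d=x-y$. Summing the weights counts each red edge of $N\setminus M$ twice and subtracts each red edge of $M\setminus N$ once. Hence
\[
r(M\sd N)+3d\;=\;(x+y)+3(x-y)\;=\;2(2x-y)\;=\;2\sum_{P\in\mathcal P}w(P)\;\le\;4p.
\]
Exchanging the two colors turns $d$ into $-d$ and $w$ into $1-w$, and thus exchanges heavy and light. This gives the second inequality.
\end{proof}

\paragraph{Switches.}
A \emph{switch} $S$ is a closable family of paths from $\mathcal P$ together with a PM $F$ of the subgraph induced by their ends. To \emph{apply} $S$, delete the outer edges of its paths from $N$ and insert their middle edges and $F$ (see Figure~\ref{fig:switch}).

The deleted and the inserted edges are matchings on the same vertex set, so the result is a PM. It shares more edges with $M$ than $N$ does, since the middle edges are in $M$ and the deleted edges are not. Its number of red edges is $r(N)+\delta(S)$, where
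\[
\delta(S)=r(F)-\sum_{P\in S}w(P).
\]
A union of vertex-disjoint switches is again a switch, and their values $\delta$ add up.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick]
\foreach \y in {0,1}{
  \draw (0,\y)--(1,\y) (2,\y)--(3,\y);
  \draw[dotted] (1,\y)--(2,\y);
  \draw[dotted] (6,\y)--(7,\y) (8,\y)--(9,\y);
  \draw (7,\y)--(8,\y);
  \foreach \x in {0,1,2,3,6,7,8,9}{\fill (\x,\y) circle (2pt);}
}
\draw[dotted] (0,0)--(0,1) (3,0)--(3,1);
\draw (6,0)--(6,1) (9,0)--(9,1);
\draw[->] (4,0.5)--(5,0.5);
\end{tikzpicture}
\caption{A switch on two short paths, drawn horizontally. The vertical edges form $F$. Solid edges belong to $N$ on the left and to the new PM on the right.}
\label{fig:switch}
\end{figure}

\begin{lemma}\label{lem:switch}
If $G$ is $t$-flexible, then any $t$ disjoint heavy paths contain a switch with $-2t\le\delta\le0$, and any $t$ disjoint light paths contain a switch with $0\le\delta\le2t$.
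\end{lemma}

\begin{proof}
Flexibility gives a switch on $\ell\le t$ of the paths, and $0\le r(F)\le|F|=\ell$. The total weight of its paths lies in $[\ell,2\ell]$ if they are heavy, and in $[-\ell,0]$ if they are light.
\end{proof}

\paragraph{Cancelling switches.}
We can now prove the main lemma.

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Choose a PM $N$ with $r(M)<r(N)\le k$ that maximizes $|M\cap N|$. Then $d\ge1$, and by maximality
\begin{equation}\label{eq:max}
\text{no switch $S$ satisfies }-d<\delta(S)\le0.
\end{equation}
Suppose that $r(M\sd N)$ and $b(M\sd N)$ both exceed $54t^2$. By Lemma~\ref{lem:count} we have $p>12t^2$, so we can greedily pick $t$ disjoint heavy paths. They contain a switch with $-2t\le\delta\le0$, and \eqref{eq:max} forces $d\le2t$. Lemma~\ref{lem:count} now gives $4q>54t^2-6t\ge48t^2$, that is, $q>12t^2$.

We construct vertex-disjoint switches $S_1,\dots,S_{4t}$ one after another. Write $s_i=\delta(S_1)+\dots+\delta(S_i)$, with $s_0=0$. In step $i$, pick $t$ paths that are disjoint from each other and from all paths picked in earlier steps, taking heavy paths if $s_{i-1}>0$ and light paths otherwise. Let $S_i$ be the switch that Lemma~\ref{lem:switch} finds among them. We never run out of paths, since we pick $4t^2$ in total and each rules out at most three, itself included.

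By induction, $-2t<s_i\le2t$ for all $i$. The $4t+1$ integers $s_0,\dots,s_{4t}$ therefore take at most $4t$ values, so $s_i=s_j$ for some $i<j$. The union of $S_{i+1},\dots,S_j$ is a switch with $\delta=0$, contradicting \eqref{eq:max}.
\end{proof}

\paragraph{The algorithm.}
Proposition~\ref{prop:guess} and Lemma~\ref{lem:main} combine as follows.

\begin{theorem}\label{th:flex}
Given $t$ and a $t$-flexible graph, EM can be solved deterministically in time $n^{O(t^2)}$.
\end{theorem}

\begin{proof}
Compute any PM $M$, and reject if there is none. If $r(M)>k$, exchange the colors and replace $k$ by $n/2-k$. While $r(M)<k$, compute the list of Proposition~\ref{prop:guess} with $L=54t^2$. If it contains a PM $N$ with $r(M)<r(N)\le k$, replace $M$ by $N$, and otherwise reject. Once $r(M)=k$, output $M$.

Each replacement increases $r(M)$, so there are at most $n/2$ of them. By Lemma~\ref{lem:main}, a `Yes' instance is never rejected.
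\end{proof}

\begin{lemma}\label{lem:ramsey}
Every graph of independence number at most $\alpha$ is $4^\alpha$-flexible.
\end{lemma}

\begin{proof}
Take $4^\alpha$ disjoint short paths, and let $u_i,v_i$ be the ends of the $i$th one. By the Ramsey bound, some $\alpha+1$ of the vertices $u_i$ form a clique. Among the $\alpha+1$ corresponding vertices $v_i$, two are adjacent, say $v_i$ and $v_j$. The edges $u_iu_j$ and $v_iv_j$ show that paths $i$ and $j$ form a closable family.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:alpha}]
By Lemma~\ref{lem:ramsey}, Theorem~\ref{th:flex} applies with $t=4^\alpha$ and gives time $n^{O(16^\alpha)}$.
\end{proof}

\section{Bipartite Graphs}\label{sec:beta}

Only Lemma~\ref{lem:ramsey} has to be replaced. The bound $2\beta+2$ below also appears in~\cite{ehw}, for the path-shortening property.

\begin{lemma}\label{lem:bip}
Every bipartite graph of bipartite independence number at most $\beta$ is $(2\beta+2)$-flexible.
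\end{lemma}

\begin{proof}
Take $2\beta+2$ disjoint short paths. They have odd length, so the $i$th one has ends $u_i\in A$ and $v_i\in B$. Form a digraph on the indices, with an arc from $i$ to $j$ whenever $u_iv_j$ is an edge of $G$. Loops are allowed. The paths indexed by a directed cycle form a closable family, since the arcs of the cycle match their ends.

If there is no directed cycle, renumber the paths so that every arc goes from a smaller to a larger index. Then $\{v_1,\dots,v_{\beta+1}\}\cup\{u_{\beta+2},\dots,u_{2\beta+2}\}$ is an independent set with $\beta+1$ vertices in each side, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:beta}]
By Lemma~\ref{lem:bip}, Theorem~\ref{th:flex} applies with $t=2\beta+2$.
\end{proof}

\section{A Quadratic Exponent for General Graphs}\label{sec:quad}

This section is not needed for Theorems~\ref{th:alpha} and~\ref{th:beta}. It uses Kotzig's theorem~\cite{kotzig} (see~\cite{nenashev} for a short proof): \emph{if a nonempty graph has exactly one PM, then some edge of this PM is a bridge}.

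\begin{lemma}\label{lem:kotzig}
Every graph of independence number at most $\alpha$ is $\alpha$-flexible.
\end{lemma}

\begin{proof}
We show by induction on $t\ge1$ that if $t$ disjoint short paths have no closable subfamily, then their ends contain an independent set of size $t+1$.

Let $u_i,v_i$ be the ends of the $i$th path. They are not adjacent, as no single path is closable. Let $H$ be the subgraph induced by all the ends, with the $t$ new edges $u_iv_i$ added. The new edges form the only PM of $H$: for any other PM, the paths whose new edges it omits would form a closable family.

By Kotzig's theorem, some $u_iv_i$ is a bridge of $H$. So the ends split into two sets $U\ni u_i$ and $W\ni v_i$ with no edge of $G$ between them, and every other pair $\{u_j,v_j\}$ lies inside $U$ or inside $W$. Let $t_U$ and $t_W$ count the pairs inside each set, so that $t_U+t_W=t-1$. Then $U$ contains an independent set of $G$ of size $t_U+1$: use induction if $t_U\ge1$, and take $\{u_i\}$ otherwise. Likewise $W$ contains one of size $t_W+1$. Their union is independent and has size $t+1$.
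\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:quad}]
By Lemma~\ref{lem:kotzig}, Theorem~\ref{th:flex} applies with $t=\alpha$.
\end{proof}

\section{Conclusion and Open Problems}\label{sec:conc}

Both theorems of El Maalouly and Steiner follow from counting alternating paths with three edges. The improved exponent also shows that EM can be solved in deterministic quasi-polynomial time whenever the independence number is polylogarithmic in $n$.

Two questions remain. The exponent is quadratic because the proof of Lemma~\ref{lem:main} uses $O(t)$ switches with up to $t$ paths each. Can it be made linear in $\alpha$? More importantly, our argument does not decide whether EM on general graphs is fixed-parameter tractable in $\alpha$, as asked in~\cite{es}. By~\cite{esw}, it would suffice to find in polynomial time a PM $M$ with $r(M)\le k$ and $r(M)\equiv k\pmod 2$ whenever one exists.

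\end{document}
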